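\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\k}{\mathsf{k}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\true}{\mathsf{T}}
\newcommand{\false}{\mathsf{F}}
\newcommand{\halts}{{\downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ap}{\bullet}
\newcommand{\PR}{\mathrm{PR}}
\DeclareMathOperator{\dom}{dom}

\title{Adjoining a Type 2 Functional to a Pca with Three Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Faber and van Oosten that every partial combinatory algebra (pca) $A$ has a universal extension $A[F]$ in which a given partial functional $F$ is an effective operation. The application of $A[F]$ is generated by three rules, and the universal property comes down to checking that one explicit relation is closed under them. No oracle construction, dialogues or ordinals are needed.

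The existence of oracle extensions, and the fact that every pca is isomorphic to a strict one, follow as special cases.
\end{abstract}

\section{Introduction}
A functional of type 2 is an effective operation if its value at a computable function can be computed from any index of that function. Faber and van Oosten \cite[Theorem 3.3]{FVO} showed that a partial functional $F: A^A \to A$ on an arbitrary pca $A$ can be made into an effective operation in a universal way, by changing the application on the set $A$. Over the natural numbers, the resulting pca $A[F]$ captures Kleene's recursion relative to a functional \cite{KLEENE}.

Their proof has two layers. The first is van Oosten's pca $A[f]$ \cite{OOSTEN-REL}, where application is a dialogue with an oracle for a partial function $f$. Dialogues are coded as sequences, and the combinator $\s$ has to be programmed to manage three of them. The second layer is a transfinite recursion, which produces an oracle $f$ that returns $F(g)$ when given an index of $g$ relative to $f$ itself. For the universal property one simulates dialogues in another pca, and verifying this simulation takes an induction along dialogues inside an induction on ordinal stages. Zoethout \cite{ZOETHOUT} later extended the oracle construction to relative ordered pcas, and reinterpreted the type 2 construction inside a pca of partial functions on $A$. We work in the setting of \cite{FVO}.

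In this paper we show that both layers can be dropped. We choose codes $\widehat{a}$, $\sigma(a,b)$ and $\f$ in $A$, and take the least application $\ap$ such that
\[
 \widehat{a} \ap x \simeq ax, \qquad
 \sigma(a,b) \ap x \simeq (a \ap x) \ap (b \ap x), \qquad
 \f \ap x \simeq F(y \mapsto x \ap y).
\]
The first two equations make this a pca, and the third makes $F$ effective. Read as a recursive program in another pca, the same equations give the universal property.

The ingredients have a long history. The third equation is a form of Kleene's scheme S8, and generating an application inductively from tagged codes is familiar from Feferman's models of explicit mathematics \cite{FEFERMAN}. Closest to our definition is the proof in \cite[Theorem 5.8]{FVO} that every pca is isomorphic to a strict pca. It uses tagged clauses for $\k$, for $\s$, for currying and for the old application, but no functional. Simulations defined by the recursion theorem occur in both \cite{OOSTEN-REL} and \cite{FVO}. Our contribution is the observation that clauses of this kind can replace the whole construction of $A[F]$, and that three suffice, since the old application can do all the currying. On the way we recover both the strictness theorem and the existence of $A[f]$. Neither is used in the proof.

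\section{Preliminaries}
We fix notation and recall the few standard facts that we need. For background, see Chapter 1 of \cite{OOSTEN}.

Let $A$ be a set with a partial binary operation $(a,b) \mapsto ab$, where $abc$ means $(ab)c$. Terms are built by application from variables and elements of $A$. A closed term can only be defined if all its subterms are. We write $t\halts$ if $t$ is defined, and the assertions $t = a$ and $t \in P$ include that $t\halts$. By $t \lesssim t'$ we mean that $t = t'$ whenever $t'\halts$, and $t \simeq t'$ means that this holds in both directions.

\begin{definition}
The structure $A$ is a \emph{pca} if it has elements $\k,\s$ with
\[
 \k ab = a, \qquad \s ab\halts, \qquad \s abc \lesssim ac(bc)
\]
for all $a,b,c \in A$. It is \emph{strict} if they can be chosen with $\s abc \simeq ac(bc)$.
\end{definition}

In a pca, abstraction is defined by $\la x \ra x = \s\k\k$, by $\la x \ra t = \k t$ for a constant or another variable $t$, and by $\la x \ra (tt') = \s(\la x \ra t)(\la x \ra t')$. It commutes with substituting elements for the other variables. By induction on $t$, a closed term $\la x \ra t(x)$ is always defined, and $(\la x \ra t(x))a \lesssim t(a)$. We write $\la xy \ra t$ for $\la x \ra \la y \ra t$, and so on. This provides three tools.
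\begin{itemize}
\item \emph{Cases.} Fix any booleans $\true,\false$, that is, elements with $\true ab = a$ and $\false ab = b$. The term $t(\la z \ra t')(\la z \ra t'')\k$, with $z$ fresh, is written
\[
 \textsf{if } t \textsf{ then } t' \textsf{ else } t''.
\]
It is $\lesssim t'$ if $t = \true$, and $\lesssim t''$ if $t = \false$.

\item \emph{Quadruples.} Put $\tau = \la x_1x_2x_3x_4w \ra\, w x_1x_2x_3x_4$ and $\q_i = \la w \ra\, w(\la x_1x_2x_3x_4 \ra x_i)$. Then $[a_1,a_2,a_3,a_4] := \tau a_1a_2a_3a_4$ is always defined, and $\q_i[a_1,a_2,a_3,a_4] = a_i$.

\item \emph{Recursion.} For each term $t(z,u,v)$ there is an element $e$ with $euv \lesssim t(e,u,v)$ for all $u,v$. Take $e = ww$, where $w = \la zuv \ra\, t(zz,u,v)$.
\end{itemize}

\begin{definition}[Longley \cite{LONGLEY}]
An \emph{applicative morphism} $\gamma: A \to B$ between pcas assigns a nonempty set $\gamma(a) \subseteq B$ to each $a \in A$, and has a \emph{realizer}: an $r \in B$ such that
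\[
 ruv \in \gamma(ax) \quad \text{whenever } ax\halts,\ u \in \gamma(a),\ v \in \gamma(x).
\]
It is \emph{decidable} if it has a \emph{decider}: a $d \in B$ that sends every element of $\gamma(\true_A)$ to $\true_B$ and every element of $\gamma(\false_A)$ to $\false_B$.
\end{definition}

Morphisms compose as relations. We write $\gamma \preceq \delta$ if some $t \in B$ satisfies $tu \in \delta(a)$ for all $a \in A$ and $u \in \gamma(a)$, and $\gamma \cong \delta$ if $\gamma \preceq \delta \preceq \gamma$.

For a partial function $g: A \to A$, the set of its \emph{indices relative to} $\gamma$ is
\[
 I^\gamma(g) = \{ b \in B \mid bw \in \gamma(g(y)) \text{ for all } y \in \dom g \text{ and } w \in \gamma(y) \}.
\]
The partial functions that have such an index form the set $\PR_\gamma$. When $\gamma$ is the identity morphism of $A$ we speak of indices in $A$, and write $\PR_A$.

\section{Effective operations}
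By a \emph{partial functional} on $A$ we mean a partial map from the set $A^A$ of total functions to $A$.

\begin{definition}
Let $\gamma: A \to B$ be an applicative morphism. A partial functional $F$ on $A$ is an \emph{effective operation relative to} $\gamma$, written $F \in E_\gamma$, if there is $r_F \in B$ such that
\begin{equation}\label{eq:effective}
 r_F\, b \in \gamma(F(g)) \quad \text{for all } g \in \dom F \text{ and } b \in I^\gamma(g).
\end{equation}
When $\gamma$ is the identity morphism of $A$ we write $E_A$.
\end{definition}

\begin{theorem}[Faber and van Oosten]\label{thm:main}
Let $F$ be a partial functional on a pca $A$. The set $A$ carries a pca structure $A[F]$, for which the identity relation is a decidable applicative morphism $\iota_F: A \to A[F]$, with the following properties.
\begin{enumerate}[(i)]
\item $F \in E_{A[F]} = E_{\iota_F}$.
\item If $\gamma: A \to B$ is a decidable applicative morphism and $F \in E_\gamma$, then $\gamma = \gamma_F \circ \iota_F$ for a decidable applicative morphism $\gamma_F: A[F] \to B$. Any decidable $\delta: A[F] \to B$ with $\delta \circ \iota_F \cong \gamma$ satisfies $\delta \cong \gamma_F$.
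\end{enumerate}
In addition, $A[F]$ can be taken to be strict.
\end{theorem}

\begin{proof}
If $\true = \false$, then $A$ has one element and $A[F] = A$ will do. So let $\true \neq \false$.

\medskip\noindent\emph{The application.}
For $a,b \in A$ put
\[
 \widehat{a} = [\true,\true,\true,a], \qquad
 \sigma(a,b) = [\false,\true,a,b], \qquad
 \f = [\false,\false,\false,\false].
\]
Call a set $X \subseteq A^3$ \emph{closed} if it obeys these rules:
\begin{enumerate}[(R1)]
\item if $ax = c$ in $A$, then $(\widehat{a},x,c) \in X$;
\item if $(a,x,y),\ (b,x,z),\ (y,z,c) \in X$, then $(\sigma(a,b),x,c) \in X$;
\item if $g \in \dom F$ and $(x,y,g(y)) \in X$ for all $y \in A$, then $(\f,x,F(g)) \in X$.
\end{enumerate}
Let $R$ be the least closed set, the intersection of all of them. Each triple in $R$ is the conclusion of a rule with premises in $R$, because such conclusions form a closed subset of $R$. Since $\true \neq \false$, the first entry of the triple determines the rule and its parameters $a,b$.

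The relation $R$ is single-valued. To see this, let $U$ consist of the triples in $R$ that share their first two entries with no other triple in $R$. Take an instance of a rule with premises in $U$, and a triple in $R$ with the same first two entries as its conclusion. That triple comes from the same rule, and we mark its data with primes. For (R1) we have $c' = ax = c$. For (R2) the three premises give in turn $y' = y$, $z' = z$ and $c' = c$. For (R3) they give $g' = g$, so $F(g') = F(g)$. Hence $U$ is closed, and $U = R$.

Write $a \ap x = c$ for $(a,x,c) \in R$, and let $A[F] = (A,\ap)$. By the above,
\[
 \widehat{a} \ap x \simeq ax \qquad\text{and}\qquad \sigma(a,b) \ap x \simeq (a \ap x) \ap (b \ap x).
\]

\medskip\noindent\emph{The combinators.}
For $h \in A$ let $h^\circ = \widehat{m}$, where $m = \la x \ra\, \tau\true\true\true(hx)$. If $hab\halts$, then $h^\circ \ap a = \widehat{ha}$, and therefore
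\[
 h^\circ \ap a \ap b = hab.
\]
We use this three times. The element $\k^\circ$ satisfies $\k^\circ \ap a \ap b = a$. The element $(\tau\false\true)^\circ$ satisfies $(\tau\false\true)^\circ \ap a \ap b = \sigma(a,b)$, so it serves as $\s$, and $A[F]$ is a strict pca. The element $(\s\k\k)^\circ$ satisfies $(\s\k\k)^\circ \ap a \ap b \lesssim ab$, so it realizes $\iota_F$. If $\true',\false'$ are the booleans of $A[F]$ and $n = \la x \ra\, x\true'\false'$, formed in $A$, then $\widehat{n}$ is a decider for $\iota_F$.

\medskip\noindent\emph{Part (i).}
Rule (R3) says that $\f \ap x = F(g)$ whenever $x$ is an index in $A[F]$ of some $g \in \dom F$. So $F \in E_{A[F]}$. As $\iota_F$ is the identity relation, $E_{A[F]}$ and $E_{\iota_F}$ are defined by the same condition.

\medskip\noindent\emph{Part (ii).}
Let $r$ be a realizer and $d$ a decider for $\gamma$, and let $r_F$ satisfy \eqref{eq:effective}. Choose $b_i \in \gamma(\q_i)$ and abbreviate the term $r b_i u$ to $u_i$. Thus $u \in \gamma([a_1,a_2,a_3,a_4])$ implies $u_i \in \gamma(a_i)$. By recursion in $B$, choose $e$ such that
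\begin{align*}
 euv \ \lesssim\ \ & \textsf{if } du_1 \textsf{ then } r u_4 v \\
 & \textsf{else if } du_2 \textsf{ then } e(eu_3v)(eu_4v) \\
 & \textsf{else } r_F(ev).
\end{align*}
We claim that the set
\[
 X = \{ (a,x,c) \mid euv \in \gamma(c) \text{ for all } u \in \gamma(a),\ v \in \gamma(x) \}
\]
is closed. Take an instance of a rule with premises in $X$, and let $v \in \gamma(x)$.
\begin{enumerate}[(R1)]
\item For $u \in \gamma(\widehat{a})$ the first branch is taken, and $euv = ru_4v \in \gamma(ax)$.
\item For $u \in \gamma(\sigma(a,b))$ the second branch is taken. The three premises give in turn $eu_3v \in \gamma(y)$, $eu_4v \in \gamma(z)$ and $euv = e(eu_3v)(eu_4v) \in \gamma(c)$.
\item For $u \in \gamma(\f)$ the third branch is taken. The premises give $evw \in \gamma(g(y))$ for all $y \in A$ and $w \in \gamma(y)$. So $ev \in I^\gamma(g)$, and $euv = r_F(ev) \in \gamma(F(g))$.
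\end{enumerate}
Hence $R \subseteq X$. This says precisely that $e$ realizes the relation $\gamma$ as an applicative morphism $\gamma_F: A[F] \to B$, and clearly $\gamma_F \circ \iota_F = \gamma$.

Choose $t_0 \in \gamma(\true)$ and $t_1 \in \gamma(\false)$. Since $\true' \ap \true \ap \false = \true$ and $\false' \ap \true \ap \false = \false$, the element $\la v \ra\, d(e(evt_0)t_1)$ is a decider for $\gamma_F$.

Finally, $\delta \circ \iota_F$ is the same relation as $\delta$, and $\cong$ depends only on the relations and on $B$. So $\delta \circ \iota_F \cong \gamma$ and $\delta \cong \gamma_F$ are the same statement.
\end{proof}

\begin{remark}
Given two pcas on the set $A$ with the properties in Theorem~\ref{thm:main}, part (ii) makes the identity relation an applicative morphism in both directions. Our $A[F]$ is therefore isomorphic to the pca of that name in \cite{FVO}.
\end{remark}

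\section{Strict Pcas and Oracles}
Two earlier results now follow by choosing $F$ suitably.

\begin{corollary}[{\cite[Theorem 5.8]{FVO}}]
For each pca $A$ there is a strict pca isomorphic to $A$.
\end{corollary}
\begin{proof}
Let $F$ be nowhere defined. Then $F \in E_A$, so part (ii), applied to the identity morphism of $A$, yields an inverse of $\iota_F$.
\end{proof}

\begin{corollary}[\cite{OOSTEN-REL}]\label{cor:oracle}
Let $f: A \to A$ be a partial function on a pca $A$. Theorem~\ref{thm:main} remains true with $f$ in place of $F$ and $\PR$ in place of $E$.
\end{corollary}
\begin{proof}
Put $F(g) \simeq f(g(\k))$ and $A[f] = A[F]$. It suffices to show that $F \in E_\gamma$ if and only if $f \in \PR_\gamma$, for every applicative morphism $\gamma: A \to B$. If $b \in I^\gamma(f)$ and $u \in \gamma(\k)$, then $r_F = \la w \ra\, b(wu)$ satisfies \eqref{eq:effective}. Conversely, let $r_F$ satisfy \eqref{eq:effective}. For $v \in \gamma(a)$, the element $\k_B v$ is an index of the constant function with value $a$. Hence $\la v \ra\, r_F(\k_B v) \in I^\gamma(f)$.
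\end{proof}

\begin{remark}
The proof in \cite{FVO} shows as a by-product that $A[F]$ is an oracle extension of $A$. This can also be seen afterwards. Let $f(w) \simeq (\q_1 w) \ap (\q_2 w)$. This function has the index $\sigma(\widehat{\q_1},\widehat{\q_2})$ in $A[F]$, so by Corollary~\ref{cor:oracle} the identity relation is an applicative morphism $A[f] \to A[F]$. It is also one in the other direction, since $a \ap x \simeq f([a,x,a,x])$, and both $f$ and the formation of quadruples are computable in $A[f]$.
\end{remark}

\end{document}
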